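\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\T{\mathcal T}
\newcommand\vv{\textsc{v}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The range of masses of bound states\\ for the subcritical NLS equation on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the focusing NLS equation with a subcritical power on noncompact metric graphs with finitely many edges. Adami, Serra and Tilli proved that positive bound states exist for all large masses, and left open the existence of bound states without this restriction. We prove that every such graph also has positive bound states of all small masses, and that no further mass can be guaranteed: for every compact interval of positive masses, there is a tree on which no bound state, positive or sign-changing, has its mass in that interval. The same construction gives trees with no positive solution in a prescribed compact range of frequencies.
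\end{abstract}

\section{Introduction}

Let $\G$ be a \emph{noncompact metric graph}, that is, a connected metric graph with finitely many edges, at least one of which is a halfline. For $p\in(2,6)$ and $\mu>0$, a \emph{bound state of mass $\mu$} is a critical point of the NLS energy
\[
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\G|u|^p\,dx
\]
among the real-valued functions $u\in H^1(\G)$ with $\|u\|_{L^2(\G)}^2=\mu$. Equivalently, $u$ has mass $\mu$ and, for some \emph{frequency} $\lambda\in\R$, it solves
\begin{equation}\label{nls}
u''+|u|^{p-2}u=\lambda u\quad\text{on every edge},\qquad
\sum_{e\succ\vv}\frac{du}{dx_e}(\vv)=0\quad\text{at every vertex }\vv .
\end{equation}

On many graphs there is no ground state (global minimizer), whatever the mass \cite{ast1}. Adami, Serra and Tilli showed that bound states are more robust: if $\G$ has $k$ bounded edges, vertices of degree two being disregarded, then for every sufficiently large $\mu$ it has at least $k$ positive bound states of mass $\mu$ \cite[Corollary 4.4]{ast}. In the same paper they posed, as an open problem, the existence of bound states when $\mu$ is not assumed to be large.

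Here we solve this problem. The answer has two parts.

First, \emph{every noncompact graph has a positive bound state of every sufficiently small mass}, and at least two if the number of halflines is even (Theorem~\ref{small}). Hence the masses missed by the positive bound states of a given graph lie in a compact subset of $(0,+\infty)$.

Second, this is all that holds in general. \emph{For every $p\in(2,6)$ and every compact interval $I\subset(0,+\infty)$, there is a noncompact tree with no bound state of mass in $I$} (Theorem~\ref{main}). No restriction is placed on the sign of $u$ or of $\lambda$. Thus a set of masses contains the mass of a bound state on every graph if and only if it accumulates at $0$ or at $+\infty$ (Corollary~\ref{coroll}). For every $p>2$, we also obtain trees on which \eqref{nls} has no positive $H^1$ solution with $\lambda\in I$.

The general existence results that followed \cite{ast} concern concentrated solutions. For large mass or frequency, states localized on edges were studied in \cite{bmp,kp2,ddgs}, and states peaked at vertices of odd degree in \cite{dgmp,cdps}. The theorem of \cite{ast} was recently extended to equations with a potential in \cite{liu}. Outside this regime one has criteria for ground states \cite{ast1,ast2,ddgst} and detailed studies of particular families of graphs, such as \cite{acfn,act}. The known nonexistence theorems concern ground states, or a nonlinearity confined to the bounded edges \cite{st}. We know of no earlier graph on which \eqref{nls} has no solution of a given subcritical mass, or no positive solution of a given positive frequency.

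For small masses we regard $\G$ as a perturbation of a star graph, whose positive solutions are classified in \cite{acfn}. These solutions are degenerate. With an odd number of halflines we compute a Brouwer degree; this is a variant of the finite-dimensional reduction performed around the same profile, at large frequency, by Chen, Dovetta, Pistoia and Serra \cite{cdps}. With an even number, we show that the star-graph solutions with an inflection point at the vertex persist.

The nonexistence proof starts on trees with weighted Kirchhoff conditions (as used, for instance, in \cite{kp1}), the weights increasing towards the root. An edge of suitable length that ends with a halfline prevents a solution from exceeding, at its upper end, the constant solution $\lambda^{1/(p-2)}$ by more than a small amount. Many such edges force any solution to be almost constant on a large part of the tree. There we attach resonant branches, each of which admits no almost constant solution in a narrow window of frequencies, and the windows cover the prescribed range. Finally we remove the weights by homogenization, replacing every weighted edge with a comb.

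Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:small} treats small masses. The weighted trees are built in Section~\ref{sec:weighted} and turned into ordinary graphs in Section~\ref{sec:gap}. Section~\ref{sec:ex} contains examples and remarks.

\section{Some preliminary tools}\label{sec:tools}

On every noncompact graph one has the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|u\|_p^p\le C\|u\|_2^{\frac p2+1}\|u'\|_2^{\frac p2-1},\qquad
\|u\|_\infty^2\le2\|u\|_2\|u'\|_2,
\end{equation}
with $C$ depending only on $p$ (see \cite{ast2}). We write $\omega\G$ for the graph $\G$ with all lengths multiplied by $\omega>0$. The substitution
\begin{equation}\label{scal}
u(x)=\omega^{\frac2{p-2}}\,U(\omega x)
\end{equation}
turns a solution $U$ on $\omega\G$ into a solution $u$ on $\G$. It multiplies the frequency by $\omega^2$ and the mass by $\omega^{1/\beta}$, where $1/\beta=(6-p)/(p-2)$.

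For positive solutions of frequency one, the equation reads
\begin{equation}\label{ode}
U''=g(U),\qquad g(t)=t-t^{p-1}.
\end{equation}
Set
\[
t_p=(p/2)^{\frac1{p-2}},\quad P(t)=\sqrt{t^2-\tfrac2pt^p},\quad
\Omega=\{(t,s):\ 0\le t\le t_p,\ |s|\le P(t)\},
\]
and note that $PP'=g$ and $P\le1$. We call $(U,U')$ the \emph{state} of $U$. The compact set $\Omega$ is invariant for \eqref{ode}. Its boundary consists of the origin and the orbit of the even soliton $\phi$, with $\phi(0)=t_p$. Its interior consists of the equilibrium $(1,0)$ and of periodic orbits. On each of these $U$ exceeds $1$ within every period, and the periods are bounded on compact subsets of the interior.

On a halfline, an $H^1$ solution of \eqref{nls} satisfies $|u'|^2=\lambda u^2-\frac2p|u|^p$. Hence it vanishes if $\lambda\le0$. If $\lambda>0$, it either vanishes or is, up to the sign, a piece of a rescaled soliton.

We shall also expand around the equilibrium. Let
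\[
\kappa=\sqrt{p-2},\qquad q=\frac\pi{2\kappa},
\]
so that $q$ is a quarter of the linearized period. For $v=U-1$, equation \eqref{ode} becomes
\begin{equation}\label{veq}
-v''-\kappa^2v=r(v),\qquad r(v)=(1+v)^{p-1}-1-(p-1)v .
\end{equation}
By convexity $r(v)>0$ for $-1\le v\neq0$, and $r(v)=\gamma v^2+O(|v|^3)$ with $\gamma>0$. For small initial data,
\begin{equation}\label{quarter}
\bigl(v(q),v'(q)\bigr)=\bigl(v'(0)/\kappa,\,-\kappa v(0)\bigr)+O\bigl(v(0)^2+v'(0)^2\bigr).
\end{equation}

\medskip

We now introduce weights. A \emph{branch} is a metric tree with finitely many edges, oriented ``downwards'' from a vertex of degree one (the \emph{root}), with a weight $\rho_e\ge1$ on every edge $e$, such that:
\begin{itemize}
\item every halfline has weight $1$;
\item at every vertex other than the root, at least one edge leaves, and the weight of the entering edge is at least the sum of the weights of the leaving edges.
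\end{itemize}
In particular, all the lower ends of a branch are halflines. The \emph{weight of the branch} is that of its top edge. Derivatives are taken downwards, and the \emph{top state} is the state at the root.

Given $\lambda,\tau\ge0$, a \emph{solution} on a branch is a continuous function $u$ such that
\begin{equation}\label{wnls}
\begin{cases}
u''=\lambda u-\tau|u|^{p-2}u&\text{on every edge},\\[2pt]
\sum_{e\succ\vv}\rho_e\frac{du}{dx_e}(\vv)=0&\text{at every vertex other than the root},\\[2pt]
|u'|^2=Q(u):=\lambda u^2-\frac{2\tau}p|u|^p&\text{on every halfline},
\end{cases}
\end{equation}
where $\frac{du}{dx_e}(\vv)$ is the derivative pointing away from $\vv$, as in \eqref{nls}. A positive solution with $\lambda=\tau=1$ is called a \emph{unit solution}.

\begin{lemma}\label{energy}
Every solution on a branch satisfies $|u'|^2\le Q(u)$ on every edge. In particular $|u'|\le\sqrt\lambda\,|u|$, so that $u$ vanishes either everywhere or nowhere. All the states of a unit solution lie in $\Omega$.
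\end{lemma}

\begin{proof}
The quantity $|u'|^2-Q(u)$ is constant on every edge, and it is zero on the halflines. Suppose it is nonpositive on all the edges that leave a vertex. By the vertex condition and the inequality between the weights, the entering edge has $|u'|\le\sqrt{Q(u)}$ at that vertex. The first claim follows by induction upwards, and the others from it and Gronwall's lemma.
\end{proof}

A \emph{probe} of length $\ell$ and weight $W$ is the branch made of one edge $[0,\ell]$ of weight $W$, followed by a halfline.

\begin{lemma}\label{probe}
A unit solution $U=1+v$ on a probe satisfies $|U'(\ell)|\le1/W$ and
\begin{equation}\label{test}
U(0)\le1+\frac1{\kappa W}+|\ell-q| .
\end{equation}
If $\ell=q$, then
\begin{equation}\label{ident}
\kappa v(0)+\int_0^q r(v)\sin\kappa x\,dx=-v'(q).
\end{equation}
\end{lemma}

\begin{proof}
The vertex condition gives $W|U'(\ell)|=P(U(\ell))\le1$. Multiplying \eqref{veq} by $\sin\kappa x$ and integrating by parts gives \eqref{ident}. For general $\ell$, extend $U|_{[0,\ell]}$ to a solution of \eqref{ode} on $\R$, whose states remain in $\Omega$. The same identity on $[\ell-q,\ell]$ gives $U(\ell-q)\le1+1/(\kappa W)$, and \eqref{test} follows because $|U'|\le1$.
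\end{proof}

\section{Bound states of small mass}\label{sec:small}

Let $\G$ have $N\ge1$ halflines, with origins $\vv_1,\dots,\vv_N$ (not necessarily distinct). Let $\K$ be its \emph{core}, the union of the bounded edges, and $|\K|$ the length of the core. If there is no bounded edge, $\G$ is a star graph. It then has a positive bound state of every mass, and infinitely many if $N$ is even \cite{acfn}. So we assume $|\K|>0$.

Let $X$ be the space of functions in $H^1(\K)$ with zero mean. If $N$ is even and $\sigma\in\{\pm1\}^N$ satisfies $\sum_i\sigma_i=0$, define $h_\sigma\in X$ and $R_\sigma$ by
\[
\int_\K h_\sigma'\zeta'\,dx=\sum_i\sigma_i\zeta(\vv_i)\quad\forall\zeta\in H^1(\K),\qquad
R_\sigma=\int_\K|h_\sigma'|^2\,dx=\sum_i\sigma_ih_\sigma(\vv_i).
\]

\begin{lemma}\label{pairing}
Let $N$ be even. Then either $R_\sigma<|\K|$ for some $\sigma$, or $\G$ has infinitely many positive bound states of every mass.
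\end{lemma}

\begin{proof}
Join the points $\vv_i$ in pairs by $N/2$ possibly trivial paths in $\K$, choosing the pairing and the paths with least total length. No two paths share an edge: otherwise we could delete that edge from both and reconnect the four pieces at its endpoints.

Orient the paths, and put $\sigma_i=-1$ at their initial points and $\sigma_i=1$ at their final points. Then $\sum_i\sigma_i\zeta(\vv_i)=\int_\K J\zeta'\,dx$, where $J=\pm1$ on the paths and $J=0$ elsewhere. Hence
\[
R_\sigma=\int_\K Jh_\sigma'\,dx\le|\K|^{1/2}R_\sigma^{1/2}.
\]
So $R_\sigma\le|\K|$, and equality forces $|J|\equiv1$ and $h_\sigma'=J$. In that case, extend $h_\sigma$ to the $i$-th halfline with slope $\sigma_i$. Then $\G$ is the union of $N/2$ edge-disjoint lines, and $h_\sigma$ is an arclength coordinate on each of them. For all $\omega>0$ and $a\in\R$, the function $\omega^{2/(p-2)}\phi(\omega h_\sigma+a)$ is therefore a bound state of mass $\frac N2\omega^{1/\beta}\|\phi\|_2^2$.
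\end{proof}

\begin{theorem}\label{small}
Let $p\in(2,6)$ and let $\G$ be a noncompact metric graph. There exists $\underline\mu>0$ such that, for every $\mu\in(0,\underline\mu]$, $\G$ has a positive bound state of mass $\mu$. If the number of halflines is even, it has at least two.
\end{theorem}

\begin{proof}
We look for a solution of frequency $\eps^2$ of the form
\[
u=\eps^{\frac2{p-2}}(t+\eps V)\ \text{ on }\K,\qquad
u(x)=\eps^{\frac2{p-2}}\phi(a_i+\eps x)\ \text{ on the $i$-th halfline},
\]
with $t>0$, $V\in X$ and $a\in\R^N$. For $\eps>0$ and $t+\eps V>0$, this is a solution if and only if
\begin{align}
&\int_\K\bigl(V'\zeta'+\eps g(t+\eps V)\zeta\bigr)\,dx=\sum_i\phi'(a_i)\zeta(\vv_i)\qquad\forall\zeta\in X,\label{s1}\\
&\phi(a_i)-t-\eps V(\vv_i)=0\qquad(i=1,\dots,N),\label{s2}\\
&\sum_i\phi'(a_i)-\eps\int_\K g(t+\eps V)\,dx=0.\label{s3}
\end{align}
At $\eps=0$, \eqref{s1} is a uniquely solvable linear equation for $V$. By the implicit function theorem, it defines a smooth function $V=V(a,t,\eps)$ near any point $(a,t,0)$ with $t>0$. Then \eqref{s2}--\eqref{s3} become a system $\Phi(a,t,\eps)=0$ in $\R^{N+1}$. The mass of $u$ is
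\begin{equation}\label{smass}
\eps^{1/\beta}\Bigl(\eps\int_\K(t+\eps V)^2\,dx+\sum_i\int_{a_i}^{\infty}\phi^2\,dx\Bigr).
\end{equation}
This expression is continuous for $\eps\ge0$ and vanishes only at $\eps=0$. So it suffices to find a connected set of zeros of $\Phi$ in $\{\eps\ge0\}$ that meets both $\{\eps=0\}$ and $\{\eps>0\}$.

\medskip\noindent\emph{Step 1: $N$ odd.}
Let $\Phi_0=\Phi(\cdot,\cdot,0)$. For $\delta\ge0$, the equation $\Phi_0=(0,\dots,0,\delta)$ means that
\[
a_i=\sigma_is,\qquad t=\phi(s),\qquad\phi'(s)\sum_i\sigma_i=\delta
\]
for some $s\ge0$ and $\sigma\in\{\pm1\}^N$. Since $\sum_i\sigma_i\ne0$, the only zero of $\Phi_0$ is $(0,t_p)$. Fix a small ball $\mathcal B$ around it, on which $\phi''(a_i)<0$. For small $\delta>0$, there is exactly one solution in $\mathcal B$ for each $\sigma$ with $\sum_i\sigma_i<0$, and there are no others. At this solution the Jacobian of $\Phi_0$ is
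\[
\prod_i\phi'(a_i)\,\sum_i\frac{\phi''(a_i)}{\phi'(a_i)}
=\phi'(s)^{N-1}\phi''(s)\,\prod_i\sigma_i\,\sum_i\sigma_i .
\]
Its sign is $-(-1)^j$, where $j$ is the number of positive $\sigma_i$. Therefore
\[
\deg(\Phi_0,\mathcal B,0)=-\sum_{j=0}^{(N-1)/2}(-1)^j\binom Nj
=-(-1)^{\frac{N-1}2}\binom{N-1}{\frac{N-1}2}\ne0 .
\]
For small $\eps_0>0$, $\Phi$ has no zero on $\partial\mathcal B\times[0,\eps_0]$. By the Leray--Schauder continuation principle \cite{ls}, a connected set of zeros joins $\mathcal B\times\{0\}$ to $\mathcal B\times\{\eps_0\}$.

\medskip\noindent\emph{Step 2: $N$ even.}
By Lemma~\ref{pairing} we may fix $\sigma$ with $R_\sigma<|\K|$. Let $s_0>0$ satisfy $\phi(s_0)=1$. Near $a_i=\sigma_is_0$, $t=1$, $\eps=0$, the equations \eqref{s2} determine $a$ as a smooth function of $(t,\eps)$, because $\phi'(s_0)\ne0$. Then
\[
\phi'(a_i)=-\sigma_iP\bigl(t+\eps V(\vv_i)\bigr),\qquad V=-P(t)h_\sigma+O(\eps).
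\]
Since $\sum_i\sigma_i=0$ and $PP'=g$, the left side of \eqref{s3} equals $\eps F(t,\eps)$, where $F$ is smooth and
\[
F(t,0)=\bigl(R_\sigma-|\K|\bigr)\,g(t).
\]
As $t=1$ is a simple zero of $g$, the implicit function theorem gives a curve of zeros $t=t(\eps)$. The same argument applies to $-\sigma$, since $R_{-\sigma}=R_\sigma$. The two families are disjoint, because their slopes at the origin of a halfline have opposite signs.
\end{proof}

\section{Weighted trees with a gap in the frequency}\label{sec:weighted}

In this section $p>2$ is arbitrary. Constants, including those in $O(\cdot)$, depend only on $p$.

Our first goal is a branch of arbitrarily large weight whose top state stays at a fixed distance from $(1,0)$. Given a branch $T$ of weight $w$ and a number $\nu\ge1$, let $T^\sharp$ be the following branch. Its top edge has length $q$ and weight $(2\nu+2)w$. At the lower end $o$ of this edge we attach three branches:
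\begin{itemize}
\item the branch $T$;
\item a probe $A_1$ of length $q$ and weight $w$;
\item a branch $A_2$, made of an edge of length $2q$ and weight $2\nu w$, followed by a probe of length $q$ and weight $\nu w$.
\end{itemize}
To second order, $A_1$ allows only $U(o)\le1$ and $A_2$ only $U(o)\ge1$. Together they fix the value at $o$.

\begin{lemma}\label{clamp}
There exist $\nu\ge1$, $\delta>0$ and $C$ such that the following holds for all large $w$, whatever the branch $T$ of weight $w$. Let $U$ be a unit solution on $T^\sharp$, let $(1+\alpha,s)$ be its state at $o$ along the top edge, and let $s_T$ be its derivative at $o$ along $T$. If $|\alpha|+|s|\le\delta$, then
\[
|\alpha|\le\frac Cw,\qquad|s_T-(2\nu+2)s|\le\frac C{\sqrt w}.
\]
\end{lemma}

\begin{proof}
Let $a_1,a_2$ be the derivatives at $o$ along $A_1,A_2$. The vertex condition is
\begin{equation}\label{kirc}
(2\nu+2)s=s_T+a_1+2\nu a_2 .
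\end{equation}
Since $|s_T|,|a_1|\le1$, it gives $|a_2|\le2\delta+1/\nu$. By \eqref{ident}, on $A_1$ we have
\[
\int_0^qr(v)\sin\kappa x\,dx\le\kappa\delta+1/w .
\]
The left side is a continuous nonnegative function of the initial state $(1+\alpha,a_1)\in\Omega$, and it vanishes only at $(1,0)$. Hence $\xi:=|\alpha|+|a_1|+|a_2|$ is as small as we wish, if $\nu$ and $w$ are large and $\delta$ is small. The constants in \eqref{f1} and \eqref{f2} below do not depend on $\nu$.

On $A_1$ we have $v=(a_1/\kappa)\sin\kappa x+O(|\alpha|+a_1^2)$. Since $\int_0^q\sin^3\kappa x\,dx=2/(3\kappa)$, identity \eqref{ident} yields
\begin{equation}\label{f1}
\kappa\alpha+\gamma_0a_1^2=O\bigl(1/w+\xi(|\alpha|+a_1^2)\bigr),\qquad\gamma_0=\frac{2\gamma}{3\kappa^3}.
\end{equation}

Identify the bounded part of $A_2$ with $[0,3q]$, and set
\[
(\hat\rho,\chi)=(1,\ \sin\kappa x)\ \text{ on }[0,2q],\qquad
(\hat\rho,\chi)=(\tfrac12,\ 2\sin\kappa x)\ \text{ on }[2q,3q].
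\]
The functions $v$, $\hat\rho v'$, $\chi$ and $\hat\rho\chi'$ are continuous at $2q$. Multiplying \eqref{veq} by $\hat\rho\chi$ and integrating by parts, we get
\[
\kappa\alpha+\int_0^{3q}\hat\rho\,r(v)\chi\,dx=v'(3q)=O(1/w).
\]
Here $v=(a_2/\kappa)\chi+O(|\alpha|+a_2^2)$ and $\int_0^{3q}\hat\rho\chi^3\,dx=\frac4{3\kappa}-\frac8{3\kappa}=-\frac4{3\kappa}$. Therefore
\begin{equation}\label{f2}
\kappa\alpha-2\gamma_0a_2^2=O\bigl(1/w+\xi(|\alpha|+a_2^2)\bigr).
\end{equation}
Subtracting \eqref{f2} from \eqref{f1} bounds $a_1^2+a_2^2$, and then \eqref{f1} bounds $|\alpha|$:
\[
|\alpha|+a_1^2+a_2^2\le C/w+C\xi\bigl(|\alpha|+a_1^2+a_2^2\bigr).
\]
Fix $\nu$, $\delta$ and a lower bound for $w$ so that $C\xi\le1/2$. Then $|\alpha|+a_1^2+a_2^2\le2C/w$, and \eqref{kirc} completes the proof.
\end{proof}

From now on $\nu$ is fixed as in this lemma.

\begin{lemma}\label{block}
There exists $c>0$ such that the set
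\[
D=\{(t,s):\ |t-1|+|s|\le c\}
\]
lies in the interior of $\Omega$ and has the following property. For every large $w_0$ there are a branch $S$ of weight $w_0$ and a number $\theta>0$ such that, if $|\omega-1|\le\theta$, no unit solution on $\omega S$ has its top state in $D$. The bounded edges of $S$ have total length $12q$ and weights greater than $1$.
\end{lemma}

\begin{proof}
Let $M=w_0/(2\nu+2)^2$. Let $T$ consist of an edge of length $q$ and weight $M$, followed by a probe of length $q$ and weight $M^{1/4}$. Put $S=(T^\sharp)^\sharp$. Call $o$ the lower end of the top edge of $S$, and $o'$ the lower end of the top edge of $T^\sharp$. Thus $oo'$ is an edge of length $q$.

Suppose that $U=1+v$ is a unit solution on $S$ with top state in $D$. If $c$ is small, Lemma~\ref{clamp} applies at $o$. It gives $v(o)=O(M^{-1})$, and shows that the initial derivative $s$ along $oo'$ is $O(c+M^{-1/2})$. So, if $c$ is small and $M$ is large, the lemma also applies at $o'$, and $v(o')=O(M^{-1})$.

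Now \eqref{quarter} on $oo'$ gives $s=O(M^{-1}+s^2)$, and hence $s=O(M^{-1})$. So $v'=O(M^{-1})$ on the whole of $oo'$. By Lemma~\ref{clamp}, the derivative at the top of $T$ is $O(M^{-1/2})$. We follow $(v,v')$ down $T$, using \eqref{quarter} and the vertex conditions in turn:
\[
\begin{array}{lll}
&v&v'\\[2pt]
\text{top of the edge of weight }M&O(M^{-1})&O(M^{-1/2})\\
\text{bottom of this edge}&O(M^{-1/2})&O(M^{-1})\\
\text{top of the edge of weight }M^{1/4}&O(M^{-1/2})&O(M^{-1/4})\\
\text{bottom of this edge}&O(M^{-1/4})&O(M^{-1/2})\\
\text{origin of the halfline}&O(M^{-1/4})&O(M^{-1/4}).
\end{array}
\]
On the halfline $|v'|=P(1+v)$, and $P(1)>0$. This is a contradiction for large $M$, which proves the claim for $\omega=1$.

Finally fix $M$. Suppose there were unit solutions on $\omega_nS$, with $\omega_n\to1$ and top states in $D$. Their initial states on the edges lie in the compact set $\Omega$. A subsequence would then converge to a unit solution on $S$ with top state in $D$, which we have just excluded.
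\end{proof}

The window $\theta$ depends on $w_0$, but $D$ does not. This allows us to combine any number of windows. Let $t_*=2^{-1/(p-2)}$ and
\[
D'=D\cup\{(t,s):\ t_*\le t\le1,\ |s|\le P(t)/2\}.
\]
This is a compact subset of the interior of $\Omega$. Fix $L\ge1$, depending only on $p$, larger than the period of every nonconstant orbit that meets $D'$.

Let $\Lambda>1$ and $\eta\in(0,1)$. Choose $W\ge2$ with $1/(\kappa W)\le\eta/2$. Choose also finitely many lengths $\ell_i\in(0,q]$ such that every $\omega\in[1,\Lambda]$ satisfies $|\omega\ell_i-q|\le\eta/2$ for some $i$. The probes of weight $W$ and lengths $\ell_i$, attached to one common vertex, form a \emph{bank}; let $B$ be the sum of their weights. By \eqref{test}, after a dilation by any $\omega\in[1,\Lambda]$, every unit solution satisfies
\begin{equation}\label{bank}
U\le1+\eta\quad\text{at every vertex that carries a bank}.
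\end{equation}

Let $d=\lceil L/\eta\rceil$ and $b=dB$. For $w\ge b/\eta$ we define the \emph{fork} $Y(w)$. It has three paths of length $L$: a \emph{trunk}, and two \emph{legs} issuing from the lower end of the trunk. Each path carries a bank at each of $d$ equally spaced interior points. Going down, the weight of the path drops by $B$ at each of these points: from $30w+b$ to $30w$ on the trunk, and from $w+b$ to $w$ on each leg. Since $b\le w$, attaching a branch of weight $w$ to the lower end of each leg produces a branch of weight $30w+b$.

\begin{lemma}\label{fork}
For every $\Lambda>1$ there exists $\eta\in(0,1)$ with the following property. Let $w\ge b/\eta$, let $T$ be a branch obtained from $Y(w)$ as above, and let $U$ be a unit solution on $\omega T$, with $\omega\in[1,\Lambda]$. Assume one of the following:
\begin{itemize}
\item[(i)] the top state is in $D$;
\item[(ii)] $|U'|\le1/w$ at the root, and $U\ge t_*$ somewhere on the trunk.
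\end{itemize}
Then the states at the lower ends of both legs are in $D$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $U_n$, with parameters $\eta_n\to0$, $w_n\ge b_n/\eta_n$ and $\omega_n\to\omega$, all in the same case (i) or (ii). All derivatives are bounded by $1$. So the jump of $U_n'$ along a path, at a bank, is at most $2B_n/w_n$, and the jumps on each path add up to at most $2\eta_n$.

Hence, along a subsequence, $U_n$ and $U_n'$ converge uniformly on each of the three paths. The limit $U$ solves \eqref{ode} on each path, and its states lie in $\Omega$. By \eqref{bank}, $U\le1$. At the junction, $30U'=U_1'+U_2'$, where $U_1',U_2'$ are the derivatives along the legs.

In case (i), the top state of $U$ is in $D$. In case (ii), $U$ is convex on the trunk because $0\le U\le1$, and $U'=0$ at the root. So $U$ is nondecreasing there, and at the junction $t_*\le U\le1$ and $|U'|\le P(U)/15$. In both cases the orbit of $U$ on the trunk meets $D'$. Since the trunk has length $\omega L\ge L$ and $U\le1$, we get $U\equiv1$ on the trunk.

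At the junction we then have $U_1'+U_2'=0$, while $U\le1$ gives $U_1',U_2'\le0$. Both derivatives therefore vanish, and $U\equiv1$ on the legs. So, for large $n$, the states of $U_n$ at the lower ends of the legs are in $D$, a contradiction.
\end{proof}

By a \emph{weighted tree} we mean a branch with one more halfline, of weight $1$, attached at the root. Solutions are defined by \eqref{wnls}, with the vertex condition imposed at the root as well. Lemma~\ref{energy} still holds for them.

\begin{proposition}\label{weighted}
There exist $c_p,C_p>0$ such that, for every $\Lambda>1$, one can find a number $w>0$ and a weighted tree $\T$, with core $\K$ and $N$ halflines, having the following properties.
\begin{itemize}
\item[(a)] $\rho>1$ on $\K$, and $\int_\K\rho\,dx+N\le C_pw$.
\item[(b)] There is no nontrivial solution with $\tau=0$ and $\lambda\ge1$.
\item[(c)] If $u$ is a nontrivial solution with $\tau=1$ and $\lambda=\omega^2$, $\omega\ge1$, then
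\[
\omega>\Lambda\qquad\text{and}\qquad\int_\K\rho u^2\,dx\ge c_pw\,\omega^{\frac{6-p}{p-2}} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We choose the parameters in the following order. Take $\eta$ from Lemma~\ref{fork}; this fixes $b$. Take $w_0\ge b/\eta$ large, and then $S$ and $\theta$ from Lemma~\ref{block}. Finally take $H\ge1$ and $\omega_1,\dots,\omega_{2^H}\in[1,\Lambda]$ such that every $\omega\in[1,\Lambda]$ satisfies $|\omega/\omega_i-1|\le\theta$ for some $i$.

Start from the $2^H$ branches $\omega_i^{-1}S$, all of weight $w_0$. For $j=0,\dots,H-1$, group the current branches in pairs and attach each pair to a copy of $Y(w_j)$. This gives $2^{H-1-j}$ branches of weight $w_{j+1}=30w_j+b$. Let $\T$ be the last branch, with a halfline added at its root, and let $w=w_{H-1}$.

Each fork $Y(w_j)$ contributes at most $Cw_j$ to $\int_\K\rho\,dx$, and each $\omega_i^{-1}S$ at most $12qw_0$. Since $w_j\le30^{-(H-1-j)}w$, the total is at most
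\[
C\sum_{j=0}^{H-1}2^{H-j}w_j\le Cw .
\]
A branch has no more halflines than its weight, so $N\le30w+b+1$. This proves (a).

Now consider a nontrivial solution with $\tau\in\{0,1\}$ and $\lambda=\omega^2$, $\omega\ge1$. By \eqref{scal} and Lemma~\ref{energy}, up to the sign it corresponds to a positive solution $U$ of frequency one on $\omega\T$, with $|U'|\le U$. Let $\Gamma$ be the trunk of the top fork, which has length $\omega L\ge1$. Let $m=U(x_0)$ be the maximum of $U$ on $\Gamma$. Then
\begin{equation}\label{harn}
U(x)\ge me^{-|x-x_0|}\quad\text{on }\Gamma .
\end{equation}
We claim that $\tau m^{p-2}>1/2$. If not, $U''\ge U/2$ on the edges of $\Gamma$, and by \eqref{harn}
\[
\sum_{e\subset\Gamma}\int_e\rho_eU''\,dx\ge15w\,(1-e^{-1})\,m>6wm .
\]
By the vertex conditions, the left side is the sum of $\rho_e\,dU/dx_e$ over the other edges issuing from $\Gamma$. These edges have total weight $b+2(w+b)+1\le6w$, so the sum is at most $6wm$. This contradiction proves the claim, and with it (b).

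If $\tau=1$, the claim gives $m>t_*$. By \eqref{harn}, $\int_\Gamma\rho U^2\,dx\ge c_pw$, and scaling back gives the mass bound in (c).

Suppose finally that $\tau=1$ and $\omega\le\Lambda$. The vertex condition at the root gives $|U'|\le1/w$ at the top of $\Gamma$, so case (ii) of Lemma~\ref{fork} applies to the top fork. Case (i) then applies to all the other forks, level by level. Hence the top state on every branch $(\omega/\omega_i)S$ is in $D$. For a suitable $i$, this contradicts Lemma~\ref{block}.
\end{proof}

\section{Graphs without bound states}\label{sec:gap}

Fix $\Lambda>1$, and let $\T$, $\K$, $N$ and $w$ be as in Proposition~\ref{weighted}. For $n\ge1$ we define an ordinary, unweighted tree $\G_n$. Replace each bounded edge $e$ of $\T$, of length $\ell_e$, by a segment of length $\ell_e/\rho_e$. At each of $n$ equally spaced interior points of this segment attach a terminal edge, called a \emph{tooth}, of length
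\[
\frac1n\Bigl(\rho_e\ell_e-\frac{\ell_e}{\rho_e}\Bigr).
\]
Then multiply the length of each bounded edge of the resulting tree by its own factor in $[1,1+1/n]$. The only purpose of these factors is to exclude compactly supported solutions.

\begin{lemma}\label{generic}
For almost every choice of the factors, $\G_n$ has no bound state of frequency $\lambda\le0$.
\end{lemma}

\begin{proof}
Such a bound state $u$ vanishes on the halflines. Let $Z$ be a connected component of the union of the closed edges on which $u\not\equiv0$. It is a compact tree. At each leaf of $Z$ the Kirchhoff condition gives $u'=0$, and hence $u\ne0$.

On the other hand, $u=0$ at every vertex where $Z$ meets an edge not contained in $Z$. There is at least one such vertex $\vv$. If it were the only one, $Z\setminus\{\vv\}$ would be a union of bounded components of $\G_n\setminus\{\vv\}$. But all the ends of $\T$ are halflines, and no two teeth share a vertex. So $Z$ would be a single tooth with $\vv$ as a leaf, which is impossible. Thus $u$ vanishes at two vertices of $Z$, neither of which is a leaf.

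Now fix a compact subtree $Z$, with $n_1$ edges and $n_2$ leaves, and mark two of its vertices that are not leaves. There are finitely many such choices. Consider the vectors of edge lengths for which $Z$ carries a solution of \eqref{nls} with $\lambda\le0$ that is nontrivial on every edge and vanishes at the marked vertices. It suffices to show that these vectors form a null set in $\R^{n_1}$.

Orient $Z$ away from one leaf, and reconstruct the solution from that leaf by solving successive Cauchy problems. We take as parameters:
\begin{itemize}
\item $\lambda$ and the value of $u$ at the initial leaf ($2$ parameters);
\item at each vertex that is not a leaf, all the initial derivatives along the leaving edges but one, the last being given by the Kirchhoff condition ($n_2-2$ parameters);
\item the lengths of the edges that end neither at a leaf nor at a marked vertex ($n_1-n_2-1$ parameters).
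\end{itemize}
Each remaining edge ends at a zero of $u'$ or of $u$. For $\lambda\le0$ these zeros are simple, since $u\not\equiv0$ on the edge. By the implicit function theorem, near any given solution the remaining lengths are $C^1$ functions of the above $n_1-1$ parameters. The set in question is thus covered by countably many $C^1$ images of open subsets of $\R^{n_1-1}$, and so it is null.
\end{proof}

From now on the factors are chosen as in this lemma. We denote by $\K_n$ the core of $\G_n$.

\begin{lemma}\label{limit}
Along a sequence $n\to\infty$, let $u_n$ be a bound state on $\G_n$ with frequency $\lambda_n\to\lambda$, and assume that $m_n:=\max_{\K_n}|u_n|\to m<\infty$. Then $\T$ carries a solution $z$ with parameters $\lambda$ and $\tau=m^{p-2}$, such that $\max_\K|z|=1$ and, along a subsequence,
\[
\int_{\K_n}u_n^2\,dx\to m^2\int_\K\rho z^2\,dx .
\]
\end{lemma}

\begin{proof}
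We have $m_n>0$, since a solution that vanishes at the origin of a halfline vanishes on that halfline. Let $z_n=u_n/m_n$, and let $s_{n,i}$ be its derivative at the origin $\vv_i$ of the $i$-th halfline. Then
\begin{equation}\label{sni}
s_{n,i}^2=\lambda_nz_n(\vv_i)^2-\tfrac2pm_n^{p-2}|z_n(\vv_i)|^p
\end{equation}
and, for every $\zeta\in H^1(\K_n)$,
\begin{equation}\label{weak}
\int_{\K_n}\bigl(z_n'\zeta'+\lambda_nz_n\zeta-m_n^{p-2}|z_n|^{p-2}z_n\zeta\bigr)\,dx=\sum_is_{n,i}\,\zeta(\vv_i).
\end{equation}
The lengths $|\K_n|$ are bounded, so the choice $\zeta=z_n$ shows that $\|z_n'\|_{L^2(\K_n)}$ is bounded. In particular, the oscillation of $z_n$ on each tooth is $O(n^{-1/2})$.

Let $\pi_n:\K_n\to\K$ collapse every tooth to its point of attachment, and map the $n+1$ pieces of the segment replacing $e$ affinely onto $n+1$ equal parts of $e$. On these pieces the slope of $\pi_n$ is $\rho_e(1+O(1/n))$. Moreover, the image under $\pi_n$ of the length measure of $\K_n$ converges weakly to $\rho\,dx$.

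Let $\tilde z_n\in H^1(\K)$ be defined by $\tilde z_n\circ\pi_n=z_n$ outside the teeth. These functions are bounded in $H^1(\K)$. Along a subsequence they converge, weakly and uniformly, to some $z$ with $\max_\K|z|=1$, and also $s_{n,i}\to s_i$. Taking $\zeta=\psi\circ\pi_n$ in \eqref{weak}, with $\psi\in H^1(\K)$, we obtain in the limit
\[
\int_\K\rho\,\bigl(z'\psi'+\lambda z\psi-m^{p-2}|z|^{p-2}z\psi\bigr)\,dx=\sum_is_i\,\psi(\vv_i).
\]
Extend $z$ to the $i$-th halfline by solving the Cauchy problem with data $(z(\vv_i),s_i)$. By \eqref{sni}, the extension satisfies \eqref{wnls} on $\T$. The convergence of the masses follows from the uniform convergence and the weak convergence of the measures.
\end{proof}

\begin{theorem}\label{main}
Let $I\subset(0,+\infty)$ be a compact interval.
\begin{itemize}
\item[(i)] For every $p\in(2,6)$ there is a noncompact tree, with finitely many edges, that has no bound state of mass $\mu\in I$.
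\item[(ii)] For every $p>2$ there is a noncompact tree, with finitely many edges, on which \eqref{nls} has no positive $H^1$ solution with $\lambda\in I$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) With the constants of Proposition~\ref{weighted}, set
\[
\mu_1=2C_pw\max\{t_p^2,\|\phi\|_2^2\},\qquad\mu_2=\tfrac12c_pw\Lambda^{1/\beta}.
\]
The ratio $\mu_2/\mu_1$ depends only on $p$ and $\Lambda$, and it tends to infinity with $\Lambda$. By \eqref{scal}, it therefore suffices to prove that, for large $n$, $\G_n$ has no bound state with mass in $[\mu_1,\mu_2]$.

Suppose that such bound states $u_n$ exist for infinitely many $n$. By Lemma~\ref{generic}, $\lambda_n>0$. The identity
\[
\|u_n'\|_2^2+\lambda_n\|u_n\|_2^2=\|u_n\|_p^p,
\]
together with \eqref{GN} and $p<6$, shows that $\|u_n'\|_2$, $\lambda_n$ and $\|u_n\|_\infty$ are bounded. So Lemma~\ref{limit} applies to a subsequence, and provides $\lambda\ge0$, $m\ge0$ and $z$.

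Assume first that $\lambda\le1$. Lemma~\ref{energy}, at a point where $|z|=1$, gives $m^{p-2}\le p\lambda/2$, so that $m\le t_p$. Each halfline carries a mass at most $\lambda_n^{1/(2\beta)}\|\phi\|_2^2$. By Proposition~\ref{weighted}(a),
\[
\limsup_n\|u_n\|_2^2\le t_p^2\int_\K\rho\,dx+N\|\phi\|_2^2\le\mu_1/2,
\]
a contradiction.

Assume now that $\lambda>1$. Then $m>0$ by Proposition~\ref{weighted}(b), and $mz$ is a nontrivial solution with $\tau=1$. By part (c),
\[
\liminf_n\|u_n\|_2^2\ge\int_\K\rho\,(mz)^2\,dx\ge2\mu_2,
\]
again a contradiction.

\smallskip
(ii) By \eqref{scal} we may assume $I=[1,\Lambda^2]$. Suppose that, for infinitely many $n$, there is a positive solution $u_n$ on $\G_n$ with $\lambda_n\in I$. On the halflines $u_n$ is a piece of a soliton, so its values and derivatives at the points $\vv_i$ are bounded.

Integrating the equation on $\K_n$ shows that $\int_{\K_n}(u_n^{p-1}-\lambda_nu_n)\,dx$ is bounded. Since $|\K_n|$ is bounded, so are $\int_{\K_n}u_n^{p-1}\,dx$ and $\int_{\K_n}|u_n''|\,dx$. Any interior point of an edge splits the tree $\K_n$ in two, and integrating $u_n''$ over one part bounds $u_n'$ at that point. Hence $m_n$ is bounded. Lemma~\ref{limit} now gives a nontrivial solution on $\T$ with $\lambda\in[1,\Lambda^2]$, against parts (b) and (c) of Proposition~\ref{weighted}.
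\end{proof}

\begin{corollary}\label{coroll}
Let $p\in(2,6)$. For a nonempty set $I\subset(0,+\infty)$, the following are equivalent:
\begin{itemize}
\item[(i)] every noncompact metric graph has a positive bound state with mass in $I$;
\item[(ii)] every noncompact metric graph has a bound state with mass in $I$;
\item[(iii)] $\inf I=0$ or $\sup I=+\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{main}. If $\inf I=0$, then (i) follows from Theorem~\ref{small}. If $\sup I=+\infty$, it follows from \cite[Corollary 4.4]{ast}, recalled in the Introduction, or from the explicit solutions when $\G$ is a star graph.
\end{proof}

\section{Some examples and remarks}\label{sec:ex}

\begin{example}
The graph of \cite[Example 5.1]{ast} has five halflines and no ground state of any mass. By Theorem~\ref{small}, it has a positive bound state of every small mass. After rescaling, these solutions approach five half-solitons joined at their maximum.
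\end{example}

\begin{example}
Let two vertices be joined by two edges of lengths $\ell_1,\ell_2$, and attach one halfline to each vertex. For $\sigma=(1,-1)$,
\[
R_\sigma=\frac{\ell_1\ell_2}{\ell_1+\ell_2}<\ell_1+\ell_2=|\K| .
\]
Step 2 in the proof of Theorem~\ref{small} gives two positive bound states of every small mass. After rescaling, each approaches a soliton on the line, with the core shrinking to one of its two inflection points.
\end{example}

\begin{remark}
The proof of Theorem~\ref{small} uses $p<6$ only through the sign of the exponent in \eqref{smass}. For $p>6$ that exponent is negative, and the same connected sets of solutions give a positive bound state of every sufficiently \emph{large} mass, on every noncompact graph. In \cite{djs}, large-mass solutions of negative energy are obtained when every vertex carries an even number of halflines, a result credited there to D.~Galant.
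\end{remark}

\begin{remark}
The trees of Theorem~\ref{main} have many halflines and many short terminal edges, in numbers that depend on $I$. We do not know whether a mass can be missed on a graph with a single halfline.
\end{remark}

\begin{thebibliography}{99}

\bibitem{acfn} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, \emph{Stationary states of NLS on star graphs}, Europhys. Lett. 100 (2012), 10003.

\bibitem{ast1} R. Adami, E. Serra, P. Tilli, \emph{NLS ground states on graphs}, Calc. Var. Partial Differential Equations 54 (2015), 743--761.

\bibitem{ast2} R. Adami, E. Serra, P. Tilli, \emph{Threshold phenomena and existence results for NLS ground states on metric graphs}, J. Funct. Anal. 271 (2016), 201--223.

\bibitem{ast} R. Adami, E. Serra, P. Tilli, \emph{Multiple positive bound states for the subcritical NLS equation on metric graphs}, Calc. Var. Partial Differential Equations 58 (2019), art. 5; arXiv:1706.07654.

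\bibitem{act} F. Agostinho, S. Correia, H. Tavares, \emph{A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs}, arXiv:2502.14097.

\bibitem{bmp} G. Berkolaiko, J. L. Marzuola, D. E. Pelinovsky, \emph{Edge-localized states on quantum graphs in the limit of large mass}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 38 (2021), 1295--1335.

\bibitem{cdps} H. Chen, S. Dovetta, A. Pistoia, E. Serra, \emph{Existence and multiplicity of peaked bound states for nonlinear Schr\"odinger equations on metric graphs}, arXiv:2310.11315.

\bibitem{ddgs} C. De Coster, S. Dovetta, D. Galant, E. Serra, \emph{On the notion of ground state for nonlinear Schr\"odinger equations on metric graphs}, Calc. Var. Partial Differential Equations 62 (2023), art. 159.

\bibitem{ddgst} C. De Coster, S. Dovetta, D. Galant, E. Serra, C. Troestler, \emph{Constant sign and sign changing NLS ground states on noncompact metric graphs}, Anal. PDE 19 (2026), 203--240.

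\bibitem{dgmp} S. Dovetta, M. Ghimenti, A. M. Micheletti, A. Pistoia, \emph{Peaked and low action solutions of NLS equations on graphs with terminal edges}, SIAM J. Math. Anal. 52 (2020), 2874--2894.

\bibitem{djs} S. Dovetta, L. Jeanjean, E. Serra, \emph{Normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs}, arXiv:2404.15841.

\bibitem{kp1} A. Kairzhan, D. E. Pelinovsky, \emph{Spectral stability of shifted states on star graphs}, arXiv:1710.01178.

\bibitem{kp2} A. Kairzhan, D. E. Pelinovsky, \emph{Multi-pulse edge-localized states on quantum graphs}, Anal. Math. Phys. 11 (2021), art. 171.

\bibitem{ls} J. Leray, J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{liu} Q. Liu, \emph{Multiple positive bound states for NLS equations on noncompact metric graphs with potential}, arXiv:2602.18894.

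\bibitem{st} E. Serra, L. Tentarelli, \emph{On the lack of bound states for certain NLS equations on metric graphs}, arXiv:1604.06288.

\end{thebibliography}

\end{document}
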